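\documentclass[preprint,aps,floats]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\U}{{\cal U}}
\newcommand{\Q}{{\cal Q}}
\newcommand{\lb}{\bar\lambda^2}

\begin{document}

\title{The Largest Higgs Boson Mass\\ Allowed by Supersymmetric Unparticles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how far the lightest Higgs boson mass $m_h$ can be raised by a
singlet sector coupled through the super-potential term $H_1H_2O$. The known
limit for many singlets contains the sum of their squared couplings, which is
infinite for an unparticle. We show that this sum can be replaced by the squared
running Yukawa coupling near the scale $m$ of supersymmetry breaking in the
singlet sector. For $m>m_h$ the resulting tree level limit is optimal for every
singlet spectrum. For an unparticle of dimension $1<d<2$ we maximize it over all
violations of scale invariance of a given size and obtain a closed formula. The
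earlier result for supersymmetric unparticles is recovered at $d=1$. For $d>1$
the increase is suppressed by a power of the unparticle scale, and with the usual
mass gap it is absent unless the sector itself breaks supersymmetry. With this
gap a neutralino always lies below the continuum, so that the dark matter
candidate remains a particle. Without a gap the Higgs mass shift is fixed by the
width into unparticles.
\end{abstract}

\maketitle

A sector with exact scale invariance has no particles of definite non-zero mass.
Georgi observed that it can still couple to the Standard Model (SM) below some
scale $\Lambda$, through operators $O$ of non-integer dimension $d$ which he
called unparticles~\cite{Georgi}. Such an operator creates a continuum of states,
and can be represented by a dense tower of ordinary fields~\cite{Stephanov}.
Coupling it to the Higgs field breaks scale invariance~\cite{Fox} and mixes the
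Higgs boson with the continuum~\cite{DEQ,phantom}. Supersymmetric unparticles have
been studied in Refs.~\cite{DHJ,susyU,CMT}.

Deshpande, He and Jiang~\cite{DHJ} added a chiral unparticle to the minimal
supersymmetric SM (MSSM), with the super-potential
\begin{equation}
W_O=\lambda\Lambda^{1-d}\,H_1H_2\,O\;. \label{WO}
\end{equation}
They eliminated the F-term of $O$ as one does for an elementary singlet. This gives
a quartic term $\lambda^2|H_1H_2|^2$ and, for every $d$, the limit
\begin{equation}
m_h^2\le m_0^2+\tfrac12\lambda^2v^2\sin^22\beta\;,\qquad
m_0^2=m_Z^2\cos^22\beta+\delta\sin^2\beta\;. \label{old}
\end{equation}
Here $v=246$ GeV and $\delta$ is the leading top and top squark correction. For
$d>1$, however, the F-term is not an auxiliary field. Its two-point function is
$p^2$ times that of $O$~\cite{CMT}, and vanishes at zero momentum. The limit
therefore has to be derived anew.

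Existing results on singlets do not supply it. The general limit for any number of
singlets is Eq.~(\ref{old}) with $\lambda^2$ replaced by the sum of the squared
couplings~\cite{Drees,general}, and this sum diverges for an unparticle. The
dependence on soft masses has been worked out for one heavy singlet~\cite{NPT} and
for a Dirac pair~\cite{Dirac}. A singlet in a flat extra dimension was found to
leave no quartic term under Scherk-Schwarz breaking~\cite{SS}. Studies of strongly
coupled sectors~\cite{strong} mostly concern doublet operators, and estimate the
quartic terms or compute the quadratic ones.

In this letter we obtain a limit for an arbitrary singlet spectrum,
Eq.~(\ref{main}). It is never weaker than that of Refs.~\cite{Drees,general}, it
stays finite for an unparticle, and it can be saturated. We then remove the
dependence on the unknown way in which scale invariance is broken, which leads to
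Eq.~(\ref{final}). We work at tree level in the fields that represent the
unparticle, as is appropriate for a generalized free or large $N$ operator. As in
Ref.~\cite{DHJ}, $\delta$ is the only loop correction kept. The limits involve no
expansion in mixing angles or in inverse singlet masses.

The model is the MSSM with R-parity and a set $S$ of canonically normalized singlet
chiral fields, which may be discrete or continuous. We write $X=H_1H_2$ and
$\Sigma=\lambda\Lambda^{1-d}O=g^TS$, where $g\ne0$ is the vector of couplings. We take
\begin{eqnarray}
W&=&(\mu+\Sigma)X+W_0(S)\;,\nonumber\\
V_{\rm soft}&=&\mu_1^2|H_1|^2+\mu_2^2|H_2|^2-(\mu_{12}^2X+{\rm h.c.})+V_0(S,S^*)\;.
\label{model}
\end{eqnarray}
The functions $W_0$ and $V_0$ are arbitrary, and $\mu_1^2$, $\mu_2^2$, $\mu_{12}^2$ may
depend in any way on $\Sigma$ and $\Sigma^*$. This includes the A-term
$-A_\lambda\Sigma X+{\rm h.c.}$ and the terms $|H_i|^2\Sigma+{\rm h.c.}$ considered in
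Ref.~\cite{DHJ}. CP need not be conserved.

A scale invariant unparticle with $1<d<2$ corresponds to a continuum of Dirac pairs,
\begin{equation}
W_0=\int ds\,\sqrt s\,S_s\bar S_s\;,\qquad \Sigma=\int ds\,\sqrt{\rho(s)}\,S_s\;.
\label{tower}
\end{equation}
In Georgi's normalization $\rho=\lambda^2\Lambda^{2-2d}A_d\,s^{d-2}/2\pi$, with
$A_d=16\pi^{5/2}\Gamma(d+\frac12)/[(2\pi)^{2d}\Gamma(d-1)\Gamma(2d)]$. The duplication
and reflection formulas for $\Gamma$ turn this into
\begin{equation}
\rho(s)=C\,\frac{\sin\pi\nu}{\pi}\,s^{\nu-1}\;,\qquad \nu=d-1\;,\qquad
C=\frac{\Gamma(2-d)}{\Gamma(d)}\,\frac{\lambda^2}{(4\pi\Lambda)^{2\nu}}\;. \label{rho}
\end{equation}
We regulate the tower by $s<s_{\max}$. Then $\|g\|^2=\int\rho\,ds$ is finite and all mass
matrices are bounded operators. Although $\|g\|^2$ grows as $s_{\max}^\nu$, our final
limit will not depend on $s_{\max}$.

The Higgs potential of the general model is
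\begin{equation}
V=V_D+|\mu+\Sigma|^2(|H_1|^2+|H_2|^2)+\|gX+\partial W_0\|^2+V_{\rm soft}\;,
\end{equation}
with $V_D$ the usual D-term. Consider a locally stable neutral vacuum, and shift $S$ so
that it vanishes there. Thus $\mu$ denotes the full Higgsino mass. We set
$H_i^0=(v_i+h_i+ia_i)/\sqrt2$ with $v_i>0$ and $\tan\beta=v_2/v_1$, and $S=\xi/\sqrt2$.
The first order variations of $\Sigma$ and $X$ are $\sigma/\sqrt2$ and $c/\sqrt2$, where
\begin{equation}
\sigma=g^T\xi\;,\qquad c=\frac{v}{\sqrt2}(h_1\sin\beta+h_2\cos\beta+ia)\;,
\end{equation}
and $a=a_1\sin\beta+a_2\cos\beta$ is orthogonal to the Goldstone boson.

Let $X_0=v_1v_2/2$. At $S=0$ the potential is an MSSM potential plus
$\|g\|^2|X-X_0|^2$, since terms linear in $X$ only redefine $\mu_{12}^2$. The extra term is
stationary in the vacuum and does not contribute to the charged Higgs mass. The MSSM
part therefore has its usual mass matrices, with pseudoscalar mass
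$\bar m_A^2=m_{H^\pm}^2-m_W^2$. The second order part of $V$ is then $\Q/2$, with
\begin{equation}
\Q=\sum_{i,j}h_i\,[M_h^2(0)]_{ij}\,h_j+\bar m_A^2a^2+\|gc+M\xi\|^2+K(\xi)+R\;. \label{Q}
\end{equation}
Here $M=\partial^2W_0=M^T$ is the singlet fermion mass matrix and, with
$s_\beta=\sin\beta$ and $c_\beta=\cos\beta$,
\begin{equation}
M_h^2(\ell)=\begin{pmatrix}
m_Z^2c_\beta^2+\bar m_A^2s_\beta^2&-(m_Z^2+\bar m_A^2)s_\beta c_\beta\\
-(m_Z^2+\bar m_A^2)s_\beta c_\beta&m_Z^2s_\beta^2+\bar m_A^2c_\beta^2+\delta
\end{pmatrix}
+\frac{\ell v^2}{2}\begin{pmatrix}s_\beta^2&s_\beta c_\beta\\ s_\beta c_\beta&c_\beta^2\end{pmatrix}.
\end{equation}
The form $K(\xi)$ is twice the second order part of $V_0+2\,{\rm Re}(F^\dagger\partial W_0)$,
where $F=gX_0+\partial W_0(0)$. It holds the supersymmetry breaking masses of the singlet
sector. The remainder $R$ comes from $|\mu+\Sigma|^2$ and from the $\Sigma$ dependence of
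the soft Higgs masses, so each of its terms contains $\sigma$ or $\sigma^*$.

We call $E(\ell)$ the smaller eigenvalue of $M_h^2(\ell)$. It is non-decreasing in $\ell$,
and $E(\lambda^2)$ is the squared Higgs mass of Ref.~\cite{DHJ}. Evaluating the matrix along
$h=h_1c_\beta+h_2s_\beta$ gives
\begin{equation}
E(\ell)\le m_0^2+\tfrac12\ell v^2\sin^22\beta\;, \label{Edec}
\end{equation}
with equality as $m_{H^\pm}\to\infty$. We say that the singlet sector has supersymmetry
breaking scale at most $m$ if
\begin{equation}
K(\xi)\le m^2\|\xi\|^2\qquad\mbox{whenever}\quad g^T\xi=0\;. \label{soft}
\end{equation}
This does not restrict $A_\lambda$, or any soft term that depends on $S$ only through $\Sigma$.

We now derive the limit. The argument of Refs.~\cite{Drees,general} evaluates $\Q$ at
$\xi=0$. We instead allow every $\xi$ that leaves $\Sigma$ unchanged. This still removes $R$,
but it lets the other singlets cancel part of the F-term. Define
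\begin{equation}
\lb(x)=\inf_{g^T\xi=0}\left[\,\|g+M\xi\|^2+x\|\xi\|^2\right], \label{def}
\end{equation}
which is a non-decreasing function of $x$. Let $m_h^2$ be the bottom of the neutral scalar
spectrum and $\phi=(h_1,h_2,a)$. Then $\Q-m_h^2(|\phi|^2+\|\xi\|^2)\ge0$. Put $a=\sigma=0$,
use Eq.~(\ref{soft}), write $\xi=c\,\xi'$ and take the infimum over $\xi'$. The result is that
$M_h^2(\ell)-m_h^2$ is non-negative for $\ell=\lb(m^2-m_h^2)$. Hence
\begin{equation}
m_h^2\le E\big(\lb(m^2-m_h^2)\big)\le m_0^2+\tfrac12\lb(m^2-m_h^2)\,v^2\sin^22\beta\;.
\label{main}
\end{equation}
The right-hand sides do not increase with $m_h$, so this is an upper limit on $m_h$.
Replacing the argument by $m^2$ makes it explicit.

The function $\lb$ has a direct physical meaning. Suppose that $P=M^\dagger M+x$ is strictly
positive, as it is for $x>0$, and let
\begin{equation}
G(x)=g^TP^{-1}g^*\;,\qquad B(x)=g^TP^{-1}M^\dagger g\;.
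\end{equation}
Complete the square with $\eta=\xi+cP^{-1}M^\dagger g$. Using
$1-MP^{-1}M^\dagger=x(MM^\dagger+x)^{-1}$ and $M=M^T$, one finds
\begin{equation}
\|gc+M\xi\|^2+x\|\xi\|^2=xG|c|^2+\eta^\dagger P\eta\;\ge\;xG|c|^2+\frac{|\sigma+Bc|^2}{G}\;.
\label{square}
\end{equation}
The last step is the Schwarz inequality for $g^T\eta=\sigma+Bc$, and equality holds for
$\eta\propto P^{-1}g^*$. Setting $c=1$ and $\sigma=0$ gives
\begin{equation}
\lb(x)=xG(x)+\frac{|B(x)|^2}{G(x)}\;. \label{run}
\end{equation}
The functions $G$ and $B$ are the chirality preserving and chirality flipping parts of the
propagator of the spinor in $\Sigma$, at Euclidean momentum squared $x$. The inverse
propagator has kinetic coefficient $Z=G/(xG^2+|B|^2)$. Since $\Sigma$ couples to $X$ with unit
strength, $\lb=1/Z$ is the square of the running Yukawa coupling.

Taking $\xi=0$ in Eq.~(\ref{def}) gives $\lb\le\|g\|^2$, which is the limit of
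Refs.~\cite{Drees,general}. The inequality is strict for every finite $x$ unless the term
linear in $\xi$ vanishes. That happens only if $Mg^*\propto g$, when $\Sigma$ does not mix with
any other singlet. For one singlet $\lb=\lambda^2$. For one Dirac pair of mass $M_D$,
$\lb=\lambda^2x/(x+M_D^2)$, which at $x=m^2$ is the quartic coupling of Ref.~\cite{Dirac}.

One can also allow a trilinear term $-T^TS\,X+{\rm h.c.}$ with $T$ not parallel to $g$. It adds
$-2\,{\rm Re}(c\,T^T\xi)\le t\|\xi\|^2+\|T\|^2|c|^2/t$ to $\Q$, for any $t>0$. So
Eq.~(\ref{main}) holds with $\lb(x)$ replaced by $\inf_{t>0}[\lb(x+t)+\|T\|^2/t]$, which again
does not exceed $\|g\|^2$. From here on we keep to Eq.~(\ref{model}).

The first inequality in Eq.~(\ref{main}) cannot be improved. To see this, fix $g$, $M$, $m$,
$\beta$ and $\bar m_A\ge m_Z$, and choose
\begin{equation}
W_0=\tfrac12S^TMS-X_0\Sigma\;,\qquad V_0=m^2\|S\|^2+u|\Sigma|^2+(\tau\Sigma+{\rm h.c.})\;.
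\label{sat}
\end{equation}
Every singlet tadpole is proportional to $\Sigma$ and is cancelled by a choice of $\tau$. The
soft Higgs masses are chosen to give $v$, $\beta$ and $m_{H^\pm}$. Eq.~(\ref{soft}) holds for all
$u$. Let $0<z<m^2$ and $\ell=\lb(m^2-z)$, which is positive. The entry of $a$ in the mass matrix
satisfies $\bar m_A^2+\ell v^2/2\ge[M_h^2(\ell)]_{11}\ge E(\ell)$. Eq.~(\ref{square}) then gives
\begin{equation}
\Q-z(|\phi|^2+\|\xi\|^2)\ge[E(\ell)-z]\,|\phi|^2-2k|\phi||\sigma|+(u-k')|\sigma|^2\;,
\label{lower}
\end{equation}
with constants $k$ and $k'$ that do not depend on $u$. If $E(\ell)>z$, the right-hand side is
non-negative for large $u$, so the vacuum is locally stable and $m_h^2\ge z$. Therefore, when
the solution of $z=E(\lb(m^2-z))$ lies between $0$ and $m^2$, it is exactly the supremum of
$m_h^2$.

For $m_{H^\pm}\to\infty$ the supremum is reached with $u=0$, by a universal soft mass and an
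A-term alone. Only $h$ remains in the doublets, with $c=vh\sin2\beta/\sqrt2$, and
\begin{equation}
R=\sqrt2\,vh\,{\rm Re}(\alpha\sigma)+\tfrac12v^2|\sigma|^2\;,\qquad
\alpha=2\mu^*-A_\lambda\sin2\beta\;. \label{R}
\end{equation}
The choice $A_\lambda=2\mu^*/\sin2\beta+B^*/G$ cancels the terms linear in $\sigma$ between
Eqs.~(\ref{square}) and (\ref{R}), and the coefficient of $|\sigma|^2$ is positive. This extends
the alignment condition for one singlet~\cite{align}. At the minimum in Eq.~(\ref{def}) one has
$x\|\xi\|^2\le\lb(x)$, so the singlet fraction of this Higgs boson is at most
$(m_h^2-m_0^2)/(m^2-m_h^2)$. Raising the mass from 100 to 125 GeV with $m=1$ TeV costs a singlet
fraction below $0.6\%$.

We now turn to unparticles. Let $M_0$ be the mass matrix of Eq.~(\ref{tower}). It has $B=0$, so
for $x>0$ its running coupling is
\begin{equation}
f(x)=x\int_0^{s_{\max}}\frac{\rho(s)\,ds}{s+x}\le Cx^\nu\;, \label{f}
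\end{equation}
with equality as $s_{\max}\to\infty$. The divergence of $\|g\|^2$ has been cancelled by exchange
of the $\bar S$ scalars, in the same way as the $\delta(0)$ terms of five-dimensional
theories~\cite{MP}. The mass gap of Ref.~\cite{Fox}, which is the one used in Ref.~\cite{DHJ},
replaces $\sqrt s$ in $W_0$ by $(s+\mu_\U^2)^{1/2}$. With the regulator removed this gives
\begin{equation}
\lb(x)=C\,x\,(x+\mu_\U^2)^{d-2}\;,\qquad x>-\mu_\U^2\;. \label{gap}
\end{equation}
The soft terms of Ref.~\cite{DHJ} depend on $S$ only through $\Sigma$, so that model has $m=0$.
Since $\lb(-m_h^2)\le\lb(0)=0$, Eq.~(\ref{main}) gives $m_h^2\le E(0)$. For $1<d<2$ the lightest
Higgs boson of that model is thus never heavier than in the MSSM with the same $m_{H^\pm}$,
$\beta$ and $\delta$. With this gap an increase requires $m>m_h$.

Eq.~(\ref{gap}) is only one way to break scale invariance. To cover the others, we write
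\begin{equation}
M=M_0+w\,gg^T+\Delta\;,\qquad \|\Delta\|\le\mu_\U\;. \label{class}
\end{equation}
Here $\Delta$ is any complex symmetric operator of norm at most $\mu_\U>0$. The coefficient $w$
comes from a super-potential in $\Sigma$ alone. It is unrestricted, since it drops out of
Eq.~(\ref{def}). This class contains the gap above, Majorana masses, mixing among different $s$,
and confinement into a tower of resonances with mass spacing $\mu_\U$.

First take $\phi=0$ in Eq.~(\ref{Q}), with $\xi$ supported on the fields $\bar S_s$ of arbitrarily
small $s$. This shows that $m_h^2\le m^2+\mu_\U^2$, so we need $\lb(x)$ only for $x\ge-\mu_\U^2$.
For $0<\theta<1$ and $g^T\xi=0$, convexity of the squared norm gives
\begin{equation}
\|g+M\xi\|^2\le\frac{\|g+M_0\xi\|^2}{1-\theta}+\frac{\mu_\U^2\|\xi\|^2}{\theta}\;. \label{convex}
\end{equation}
It follows that
\begin{equation}
\lb(x)\le\frac{f(y)}{1-\theta}\le\frac{Cy^\nu}{1-\theta}\;,\qquad
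y=(1-\theta)\Big(x+\frac{\mu_\U^2}{\theta}\Big)>0\;. \label{y}
\end{equation}
The last expression is smallest when
\begin{equation}
(1-\nu)\,x\,\theta^2+\mu_\U^2(\theta-\nu)=0\;. \label{quad}
\end{equation}
For $x>-\mu_\U^2$ this has exactly one root in $(0,1)$, and we obtain $\lb(x)\le L(x)$ with
\begin{equation}
L(x)=C(1-\theta)^{\nu-1}\Big(x+\frac{\mu_\U^2}{\theta}\Big)^{\nu},\qquad
\theta=\frac{2\nu}{1+\sqrt{1+4\nu(1-\nu)x/\mu_\U^2}}\;. \label{L}
\end{equation}
At $x=-\mu_\U^2$ one takes the limit from above. Hence $m_h^2\le E(L(m^2-m_h^2))$, and in
particular
\begin{equation}
m_h^2\le m_0^2+\frac{\lambda^2v^2}{2}\sin^22\beta\;
\frac{\Gamma(2-d)}{\Gamma(d)\,(1-\theta)^{2-d}}
\left(\frac{m^2-m_h^2+\mu_\U^2/\theta}{16\pi^2\Lambda^2}\right)^{d-1}, \label{final}
\end{equation}
with $\theta$ evaluated at $x=m^2-m_h^2$. This is the limit that replaces Eq.~(\ref{old}). The
factor multiplying $\frac12\lambda^2v^2\sin^22\beta$ tends to one as $d\to1$. For a quick
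estimate at $x\ge0$, the choice $\theta=\nu$ in Eq.~(\ref{y}) gives $L(x)\le2C(x+\mu_\U^2)^\nu$.
The increase of $m_h^2$ is thus suppressed by the power $2d-2$ of the ratio of the breaking
scales to $4\pi\Lambda$.

The function $L$ is also optimal for $x>0$. The construction is modelled on the worst case
perturbation of a least squares problem~\cite{robust}. Define the real vectors
\begin{equation}
r(s)=\frac{y\sqrt{\rho}}{s+y}\;,\qquad \xi_0(s)=-\frac{\sqrt{s\rho}}{s+y}\;,
\end{equation}
with $r$ along the fields $S_s$ and $\xi_0$ along $\bar S_s$. They satisfy
\begin{equation}
g^T\xi_0=0\;,\quad g+M_0\xi_0=r\;,\quad M_0r=-y\xi_0\;,\quad
\|\xi_0\|^2=f'(y)\;,\quad \|r\|^2=f(y)-yf'(y)\;.
\end{equation}
Choose $\theta$ so that $(1-\theta)\mu_\U\|\xi_0\|=\theta\|r\|$. For $f=Cy^\nu$ this condition is
Eq.~(\ref{quad}). The difference of its two sides changes sign at the root, so for large finite
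$s_{\max}$ there is a solution that tends to the same value. Let $U$ be the reflection, acting on
functions of $s$, which exchanges $r/\|r\|$ and $\xi_0/\|\xi_0\|$. Add $\mu_\U S^TU\bar S$ to $W_0$.
The corresponding $\Delta$ is real and symmetric, has norm $\mu_\U$, and obeys
\begin{equation}
\Delta\xi_0=\frac{\theta}{1-\theta}\,r\;,\qquad \Delta r=\frac{1-\theta}{\theta}\,\mu_\U^2\,\xi_0\;.
\end{equation}
Therefore $g+M\xi_0=r/(1-\theta)$ and
\begin{equation}
M^\dagger(g+M\xi_0)+x\xi_0=\Big(-\frac{y}{1-\theta}+\frac{\mu_\U^2}{\theta}+x\Big)\xi_0=0\;.
\end{equation}
The function in Eq.~(\ref{def}) is convex for $x>0$, so $\xi_0$ is its minimum.
Eq.~(\ref{convex}) is an equality at $\xi_0$. Hence $\lb(x)=f(y)/(1-\theta)$, which tends to
$L(x)$ as $s_{\max}\to\infty$.

We now use this $M$ in Eqs.~(\ref{sat}) and (\ref{lower}). It follows that, for
$\bar m_A\ge m_Z$, a solution of $z=E(L(m^2-z))$ between $0$ and $m^2$ is the exact supremum of
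$m_h^2$ over all models that obey Eqs.~(\ref{soft}) and (\ref{class}). Since $U$ differs from the
identity by rank one, the extremal sector has a continuum starting at $\mu_\U$ and at most one
Dirac multiplet below it. When the limit lies above $m$ it remains valid, but we do not claim that
it is reached.

\begin{table}[htb]
\centering
\begin{tabular}{l|ccccc}
\hline\hline
$d$&$1$&$1.1$&$1.25$&$1.5$&$1.75$\\ \hline
$L(m^2)/\lambda^2$&\ $1$\ &\ $0.60$\ &\ $0.22$\ &\ $0.038$\ &\ $0.0073$\ \\
limit on $m_h$ (GeV)&$257$&$208$&$150$&$110$&$102$\\
\hline\hline
\end{tabular}
\caption{Eq.~(\ref{final}) with $m^2-m_h^2$ replaced by $m^2$, for $\lambda=1.7$, $\tan\beta=2$,
$m_0=100$ GeV, $m=\mu_\U=1$ TeV and $\Lambda=10$ TeV.}
\label{tab}
\end{table}

Table~\ref{tab} illustrates the result. For these parameters Eq.~(\ref{old}) allows 257 GeV at
every $d$, and the limit of Refs.~\cite{Drees,general} is infinite at every $d>1$. We find that
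125 GeV can be reached at $d=1.25$. At $d=1.5$ it cannot, however the two symmetries are broken at
these scales.

The observed Higgs boson need not be the lightest scalar, and it may even lie inside the continuum.
The same method covers this case. Let $D(x)$ be the propagator of $h$ at Euclidean momentum squared
$x>0$. Its inverse is the minimum of $\Q+x(|\phi|^2+\|\xi\|^2)$ at $h=1$, so the trial vectors used
above give
\begin{equation}
D(x)^{-1}\le x+m_0^2+\tfrac12\lb(m^2+x)\,v^2\sin^22\beta\;.
\end{equation}
Suppose that a fraction $\kappa^2$ of the spectral weight of $h$ lies at masses of at least $m_*$.
This fraction is the summed squared coupling of those states to $W$ and $Z$, in SM units. Stability
of the vacuum implies $D(x)\le\kappa^2/(x+m_*^2)+(1-\kappa^2)/x$. Combining the two inequalities
gives, for every $x>0$,
\begin{equation}
\frac{\kappa^2m_*^2}{1+(1-\kappa^2)m_*^2/x}\le m_0^2+\tfrac12L(m^2+x)\,v^2\sin^22\beta\;.
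\label{kappa}
\end{equation}
The usual sum rule~\cite{EG} corresponds to $x\to\infty$ and is empty for an unparticle. For
$\kappa=1$ one can take $x\to0$ instead. The entries of Table~\ref{tab} therefore also bound a Higgs
boson with SM couplings, whatever lies below it.

The function $\lb$ also settles what happens to the lightest supersymmetric particle (LSP). In
Ref.~\cite{DHJ} the neutralino is stable if it is lighter than the gap, and otherwise the dark matter
is an unparticle state. We show that with the gap of Eq.~(\ref{gap}) the lightest neutral R-odd
fermion is always an ordinary particle.

Let ${\cal N}$ be the mass matrix of the neutral gauginos, Higgsinos and singlet fermions. The
Higgsino $\tilde H_1s_\beta+\tilde H_2c_\beta$ has no mass term with the gauginos. The MSSM part of
${\cal N}$ maps it to a vector of length $|\mu|$, and its mass term with the singlets is $gv/\sqrt2$.
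Form a trial vector $\psi$ from this Higgsino and a singlet component $v\xi/\sqrt2$ with $g^T\xi=0$.
For $z<\mu_\U^2$,
\begin{equation}
\min_\xi\left[\,\|{\cal N}\psi\|^2-z\|\psi\|^2\right]=|\mu|^2-z+\tfrac12v^2\lb(-z)\;. \label{ferm}
\end{equation}
Here $\lb(-z)=-zG(-z)$ tends to $-\infty$ as $z\to\mu_\U^2$, with or without the regulator, because
$\int ds\,s^{d-3}$ diverges at $s=0$. The bottom $m_\chi^2$ of the spectrum of
${\cal N}^\dagger{\cal N}$ is therefore strictly below $\mu_\U^2$. Coupling to the four MSSM fermions
is a perturbation of finite rank. By Weyl's theorem it leaves the essential spectrum
unchanged~\cite{RS}, so $m_\chi^2$ is an isolated eigenvalue. Eq.~(\ref{ferm}) is non-negative at
$z=m_\chi^2$, which for $s_{\max}\to\infty$ gives
\begin{equation}
(|\mu|^2-m_\chi^2)\,(\mu_\U^2-m_\chi^2)^{2-d}\ge\tfrac12Cv^2m_\chi^2\;.
\end{equation}
This holds for all gaugino masses and phases. R-parity makes the state stable unless another
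super-partner is lighter. It is the fermionic analogue of the isolated scalar found in
Ref.~\cite{phantom}. It need not be mostly an MSSM neutralino, and we have not computed its relic
density.

Finally, consider Higgs decays when both breaking scales are far below $m_h$, so that $B=0$ and
$G=Cx^{\nu-1}$ at the relevant momenta. We take $H^\pm$ heavy and work to order $\lambda^2$, where
only the two-point functions of the unparticle enter. Minimizing the sum of Eqs.~(\ref{square}) and
(\ref{R}) over $\sigma$ gives the self-energy
\begin{equation}
\Pi(x)=\tfrac12v^2Cx^{\nu-1}\left(x\sin^22\beta-|\alpha|^2\right).
\end{equation}
Soft terms $|H_i|^2\Sigma$ only change $\alpha$. At $x=-m_h^2-i0$ both terms have the phase
$e^{-i\pi\nu}$. The width and the mass shift are then
\begin{eqnarray}
\Gamma(h\to\U)&=&\frac{\lambda^2A_dv^2}{4m_h^3}\Big(\frac{m_h}{\Lambda}\Big)^{2d-2}
\left(m_h^2\sin^22\beta+|\alpha|^2\right),\nonumber\\
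\Delta m_h&=&\tfrac12\,\Gamma(h\to\U)\,\cot[\pi(d-1)]\;.
\end{eqnarray}
The $|A_\lambda|^2$ part of the width agrees with Ref.~\cite{DHJ}, and the first term comes from the
F-component of $O$. An invisible branching ratio below $0.107$~\cite{ATLAS}, with a visible width of
$4.1$ MeV, means an invisible width below $0.5$ MeV. If the unparticles escape detection, a sector
without a gap can thus raise $m_h$ by less than 1 MeV at this order when $1.1\le d<2$.

In summary, the largest Higgs boson mass that a singlet sector can produce at tree level is set by
its running Yukawa coupling near its supersymmetry breaking scale. This strengthens the standard limit
for models with many singlets, and is optimal when that scale exceeds $m_h$. For supersymmetric
unparticles with $1<d<2$ it gives Eq.~(\ref{final}), which depends on the breaking of supersymmetry
and of scale invariance only through their sizes. With the usual mass gap, the Higgs boson mass rises
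only if the unparticle sector has soft masses of its own, and a neutralino always remains below the
continuum. Without a gap, the limit on invisible Higgs decays excludes a useful increase unless $d$ is
very close to one.

\end{document}
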